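\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem*{conjB}{Conjecture B}

\begin{document}

\title{Degrees in Alperin--McKay bijections at large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all sufficiently large primes, we deduce Giannelli's degree refinement of the Alperin--McKay conjecture for arbitrary finite groups from the inductive Alperin--McKay condition. For a block of a quasisimple group at such a prime, we show that the refinement is equivalent to the Alperin--McKay equality itself.
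\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, and let $b$ be its Brauer correspondent in $N_G(D)$. The Alperin--McKay conjecture \cite{Al} predicts that the sets $\Irr_0(B)$ and $\Irr_0(b)$ of height zero characters have the same size. Summing over the blocks of maximal defect gives the McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS}. Sp\"ath \cite{Sp13} reduced the Alperin--McKay conjecture to a statement about simple groups, called the \emph{inductive Alperin--McKay condition}, and Ruhstorfer \cite{Ru} completed its verification for $p=2$.

In \cite{Gi}, Giannelli proposed that the two sets can be compared degree by degree.

\begin{conjB}[Giannelli]
There is a bijection $\varepsilon\colon\Irr_0(B)\to\Irr_0(b)$ with $\varepsilon(\chi)(1)\leq\chi(1)$ for every $\chi\in\Irr_0(B)$.
\end{conjB}

The version for characters of $p'$-degree, Conjecture A of \cite{Gi}, is proved there for symmetric groups. Hung, Mart\'inez and Navarro \cite{HMN} reduced it to quasisimple groups and settled it for $p=2$. G\'omez-Taberner \cite{GoT} considered the sporadic groups, and Law \cite{Law} proved a consequence for sums of squares of degrees. Conjecture B has been established for $p$-solvable groups by Mart\'inez and Rossi \cite{MR}, and for cyclic and Klein four defect groups by Linckelmann \cite{Lin}. An analogue for weights is proposed in \cite{HL}.

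It is natural to ask whether Conjecture B demands anything beyond the condition through which the Alperin--McKay conjecture is being attacked. We show that, for all but finitely many primes, it does not.

\begin{thm}\label{thm:main}
There is an absolute constant $p_0$ with the following property. Let $p\geq p_0$ be a prime, and let $G$ be a finite group such that every non-abelian simple group involved in $G$ satisfies the inductive Alperin--McKay condition at $p$. Then Conjecture B holds for every $p$-block of $G$.
\end{thm}

The constant does not depend on $G$, and there is no restriction on the defect groups. For quasisimple groups no inductive hypothesis is needed.

\begin{thm}\label{thm:qs}
Let $p\geq p_0$ and let $B$ be a $p$-block of a quasisimple group. Then Conjecture B holds for $B$ if and only if $|\Irr_0(B)|=|\Irr_0(b)|$.
\end{thm}

By \cite{MO}, this applies for instance to all blocks of the alternating groups and their double covers. We stress that Conjecture B is not proved here in full. It contains the Alperin--McKay conjecture, and Theorem \ref{thm:main} assumes the inductive form of that conjecture. We also make no claim for $p<p_0$, and we have not computed $p_0$.

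Our proof never uses an explicit Alperin--McKay bijection for groups of Lie type in non-defining characteristic. Call $\chi\in\Irr_0(B)$ \emph{small} if its degree is less than that of some character in $\Irr_0(b)$. As in \cite{Gi} and \cite{HMN}, only the small characters need attention. We give each of them a local partner of no larger degree and with the same Clifford theory, and then use these partners to correct an arbitrary inductive bijection. The main work is in the classical groups, where the rank and the fixed space of $D$ are both unbounded. There we show that every small character is governed, through the Green correspondence, by the trivial character or a Weil character of the classical group on $[V,D]$, where $V$ is the natural module. The passage to arbitrary finite groups follows the reductions of Murai \cite{Mu}, Sp\"ath \cite{Sp13} and Navarro--Sp\"ath \cite{NS}, with the degrees tracked as in \cite{HMN}. The idea of carrying Clifford theory through the Green correspondence goes back to Dade.

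\section{Background and Notation}

\subsection{Blocks}
Let $\cO$ be a complete discrete valuation ring of characteristic zero with maximal ideal $\fm$ and residue field $k$ of characteristic $p$. We enlarge $\cO$ whenever this is convenient. Blocks are identified with their idempotents, and $\Br_D$ is the Brauer homomorphism. For a subset $Y$ of a group, $Y^+$ is the sum of its elements.

Throughout, $B$ is a block of $G$ with defect group $D$, $N=N_G(D)$, and $b$ is the Brauer correspondent of $B$. For $N\leq H\leq G$, let $B_H$ be the block of $H$ with defect group $D$ that induces $B$. For sets of characters, $X\succeq Y$ means that there is a bijection $X\to Y$ which does not increase degrees.

An $\cO G$-lattice $U$ affording $\chi\in\Irr_0(B)$ has vertex $D$. Its restriction to $H$ has exactly one indecomposable summand with vertex $D$, the Green correspondent $f_H(U)$. This summand lies in $B_H$, determines $U$, and its rank has $p$-part $|H:D|_p$. We often use the following standard fact. If the distinct irreducible constituents of the character of a lattice reduce modulo $p$ to distinct irreducible Brauer characters, then the lattice is a direct sum of irreducible lattices.

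\subsection{Matched characters}
Let $G\unlhd\Gamma$, and let $N\leq H\leq G$ with $H$ stable under $N_\Gamma(D)$. We say that $\chi\in\Irr_0(B)$ and $\sigma\in\Irr_0(B_H)$ are \emph{matched in} $\Gamma$ if they have the same stabiliser $S$ in $N_\Gamma(D)$ and the triples $(GS,G,\chi)$ and $(HS,H,\sigma)$ are block isomorphic in the sense of \cite[Definition 3.6]{NS}. By \cite[Theorem 4.4]{NS} and \cite[Theorem 4.1]{Sp17}, the latter holds exactly when there are projective representations $\cP$ of $GS$ and $\cP'$ of $HS$, associated with $\chi$ and $\sigma$, such that:
\begin{itemize}
\item[(B1)] their factor sets agree on $HS$ and take roots of unity as values;
\item[(B2)] each element of $C_\Gamma(G)$ acts by the same scalar in both;
\item[(B3)] for each $x\in GS$, the scalars $\cP((x^G)^+)$ and $\cP'((x^G\cap HS)^+)$ are congruent modulo $\fm$.
\end{itemize}
Equivalently, $\cP$ and $\cP'$ give bijections between the characters over $\chi$ and over $\sigma$ in all intermediate groups, and these bijections respect degree ratios and block induction. Being matched depends only on the automorphisms of $G$ induced by $\Gamma$ \cite[Theorem 5.3]{Sp17}. If $\Gamma$ induces all automorphisms that fix $B$, we simply say \emph{matched}.

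The hypothesis of Theorem \ref{thm:main} is used only through the next result.

\begin{thm}[{\cite[Theorems B and 7.1]{NS}}]\label{thm:NS}
Let $G\unlhd\Gamma$, and suppose that the simple groups involved in $\Gamma$ satisfy the inductive Alperin--McKay condition at $p$. Then there is an $N_\Gamma(D)_B$-equivariant bijection $\Irr_0(B)\to\Irr_0(b)$ under which corresponding characters are matched in $\Gamma$.
\end{thm}

\subsection{Groups of Lie type}\label{sec:lie}
We need the following results, in which $p\nmid q$.
\begin{itemize}
\item[(L1)] There is an absolute constant $\gamma$ such that $|\chi(g)|\leq\gamma\chi(1)/\sqrt q$ for every quasisimple group of Lie type over $\mathbb{F}_q$, every non-trivial irreducible character $\chi$ and every non-central element $g$ \cite{Gl}.
\item[(L2)] Let $n$ be large, and consider $\SL_n(q)$, $\SU_n(q)$, $\Sp_{2n}(q)$ and $\Spin^\pm_{2n}(q)$. A non-trivial irreducible character has degree at least $q^{2n-6}$ unless it is a Weil character. Weil characters occur only for $\SL_n(q)$, $\SU_n(q)$, and $\Sp_{2n}(q)$ with $q$ odd. Their degrees are at least $q^{n-1}/2$ \cite{TZ}.
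\item[(L3)] The Weil characters of $\Sp_{2n}(q)$ for $p$ odd, those of $\SU_n(q)$ for $p\nmid q+1$, and those of $\SL_n(q)$ for $p\nmid q^n-1$ reduce modulo $p$ to distinct irreducible Brauer characters \cite{GMST,HM,GuT}. In the last case they are afforded by summands of the permutation lattice on the non-zero vectors, so they have trivial source.
\end{itemize}

\section{Preliminary results}

\subsection{Local degrees}
Let $(D,e)$ be a maximal $B$-Brauer pair, let $C=C_G(D)$, and let $\theta$ be the canonical character of $e$. Recall that $N_e/DC$ is a $p'$-group.

\begin{lem}\label{lem:local}
\begin{itemize}
\item[(a)] A character $\psi\in\Irr(b)$ has height zero if and only if $D'\leq\ker\psi$. In that case $\theta(1)|N:N_e|\leq\psi(1)\leq\theta(1)|N:DC|$.
\item[(b)] If $\chi\in\Irr_0(B)$, then $\chi_N$ has a constituent in $\Irr_0(b)$. If $N_e=DC$, then $\chi(1)\geq\psi(1)$ for all $\psi\in\Irr_0(b)$.
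\item[(c)] Let $A\unlhd N$ satisfy $A=C_D(A)$, and put $M=C_G(A)$. Suppose that the block $f$ of $M$ with $(A,f)\leq(D,e)$ has defect group $A$, and let $\theta_A$ be its canonical character. Then $\psi(1)\leq\theta_A(1)|NM:DM|$ for all $\psi\in\Irr_0(b)$.
\end{itemize}
\end{lem}

\begin{proof}
The characters of $DC$ over $e$ are indexed by $\zeta\in\Irr(D)$, and they restrict to $D$ as $\theta(1)\zeta$. Clifford theory gives (a). The rank of $f_N(U)$ shows that this lattice has a constituent of height zero. If $N_e=DC$, the two bounds in (a) coincide. This proves (b).

For (c), let $\hat f$ be the block of $MD$ covering $f$. It has defect group $D$. A $p'$-element of $N_{MD}(D)$ centralises $A$ and $D/A$, and hence $D$. So the second part of (b) applies to $\hat f$. The character $\theta_A$ is $D$-invariant and has defect zero as a character of $M/A$, so it extends to a height zero character of $\hat f$. Therefore the height zero characters in the Brauer correspondent of $\hat f$ have degree at most $\theta_A(1)$. By (a), one of them lies under $\psi$. Finally $|N:N\cap MD|=|NM:DM|$.
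\end{proof}

\subsection{Constructing matched characters}

\begin{lem}\label{lem:class}
Let $H\leq Y$ be finite groups. Let $U$ be an $\cO Y$-lattice whose restriction to $H$ affords an irreducible character of height zero in a block with defect group $D$. If $Z\subseteq Y\smallsetminus C_Y(D)$ is stable under conjugation by $H$, then $Z^+$ acts on $U$ as a scalar in $\fm$.

Consequently, {\rm(B3)} follows from {\rm(B1)} and {\rm(B2)} whenever $C_S(D)\leq GC_\Gamma(G)$.
\end{lem}

\begin{proof}
By Schur's lemma, $Z^+$ acts as a scalar $\rho$. Write the block as $\mathrm{Tr}_D^H(a)$ with $a\in(\cO H)^D$. Then $\rho\cdot\mathrm{rank}(U)=|H:D|\,\mathrm{tr}_U(aZ^+)$. Since $\Br_D(aZ^+)=0$, this trace lies in $\fm$. As $\mathrm{rank}(U)_p=|H:D|_p$, we get $\rho\in\fm$.

By passing to a finite central extension, the same applies to projective representations as in (B1). So both scalars in (B3) lie in $\fm$ unless $x^G$ meets $C_S(D)$. In that case the last hypothesis gives $x=gz$ with $g\in G$ and $z\in C_\Gamma(G)$, and (B3) follows from (B2) and $(B_H)^G=B$.
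\end{proof}

\begin{lem}\label{lem:green}
Let $G\unlhd\Gamma$, where $\Gamma/G$ has cyclic Sylow $p$-subgroups and $C_\Gamma(G)$ is a $p'$-group. Let $N\leq H\leq G$ with $H$ stable under $N_\Gamma(D)$. Consider those $\chi\in\Irr_0(B)$ for which all lattices affording $\chi$ have the same Green correspondent in $H$, and the character $\sigma$ of this correspondent is irreducible modulo $p$. Then $\chi\mapsto\sigma$ is injective and $N_\Gamma(D)_B$-equivariant, $\sigma(1)\leq\chi(1)$, and $\chi$ and $\sigma$ are matched in $\Gamma$.
\end{lem}

\begin{proof}
Up to isomorphism, only one lattice affords $\sigma$, and this lattice determines $\chi$. So only the last assertion needs proof. We may assume that $\chi$ is $\Gamma$-invariant. Since $\Gamma/G$ has cyclic Sylow $p$-subgroups, $\chi$ extends to a central extension $\hat\Gamma$ of $\Gamma$ by a $p'$-group, in which $G$ embeds as a normal subgroup. Let $U$ be a lattice affording such an extension, and let $\hat H$ be the preimage of $HN_\Gamma(D)$.

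Put $E=\mathrm{End}_{\cO H}(U)$, and let $i\in E$ be an idempotent with $iU=f_H(U)$. This summand has multiplicity one. So there is a unique algebra homomorphism $\pi\colon E\to k$ with $\pi(i)=1$, and $\pi$ is $\hat H$-invariant. For $h\in\hat H$, choose a unit $u_h\in E$ such that $\pi(u_h)=1$ and $u_hh$ commutes with $i$. We may take $u_h$ to depend only on the coset $Hh$, with $u_1=1$.

Let $\cP'(h)$ be the action of $u_hh$ on $iU$. This is a projective representation associated with $\sigma$, and its factor set has values in $1+\fm$. The class of this factor set has $p$-power order, and $\hat H/H$ has cyclic Sylow $p$-subgroups. Hence, after multiplying the $u_h$ by scalars in $1+\fm$, we may assume that $\cP'$ is an ordinary representation. This gives (B1).

An element of $\hat\Gamma$ centralising $G$ has $p'$-order. It acts on $U$ and in $\cP'$ by $p'$-roots of unity that are congruent modulo $\fm$, and so equal. This gives (B2).

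Now let $K$ be a $G$-class in $\hat\Gamma$, and let $K^+$ act on $U$ as $\omega$. The element $(K\smallsetminus\hat H)^+$ gives an element of $E$ killed by $\Br_D$. Since $iU$ has vertex $D$, we have $\Br_D(i)\neq0$, and so $\pi$ kills that element. Thus $\omega\equiv\pi((K\cap\hat H)^+)$. The set $K\cap\hat H$ lies in a single coset of $H$, so the right-hand side is the residue of the scalar $\cP'((K\cap\hat H)^+)$. This gives (B3).
\end{proof}

\begin{define}
A character $\chi\in\Irr_0(B)$ is \emph{small} if $\chi(1)<\psi(1)$ for some $\psi\in\Irr_0(b)$. The block $B$ is \emph{good} if there are an $\Aut(G)_{B,D}$-stable set $\cX\subseteq\Irr_0(B)$ containing all small characters and an equivariant injection $\Phi\colon\cX\to\Irr_0(b)$ such that, for all $\chi\in\cX$, the character $\Phi(\chi)$ is matched with $\chi$ and $\Phi(\chi)(1)\leq\chi(1)$.
\end{define}

Trivial characters are matched with each other. So $B$ is good if it has no non-trivial small character.

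\begin{lem}\label{lem:swap}
Let $B$ be good.
\begin{itemize}
\item[(a)] If $|\Irr_0(B)|=|\Irr_0(b)|$, then $\Irr_0(B)\succeq\Irr_0(b)$.
\item[(b)] If there is an $\Aut(G)_{B,D}$-equivariant bijection $\Omega\colon\Irr_0(B)\to\Irr_0(b)$ between matched characters, then there is one which does not increase degrees.
\end{itemize}
\end{lem}

\begin{proof}
No bijection extending $\Phi$ increases degrees, which proves (a). For (b), send $\chi\in\cX$ to $\Phi(\chi)$. Send $\chi\notin\cX$ to the first term of the sequence
$$\Omega(\chi),\quad(\Omega\Phi^{-1})\Omega(\chi),\quad(\Omega\Phi^{-1})^2\Omega(\chi),\ \ldots$$
that lies outside $\Phi(\cX)$. This is an equivariant bijection extending $\Phi$.

It remains to see that if $(\chi,\psi)$, $(\chi',\psi)$ and $(\chi',\psi')$ are matched pairs, then so is $(\chi,\psi')$. The four characters have the same stabiliser $S$. Conditions (B1)--(B3) are preserved when $\cP$ and $\cP'$ are multiplied by the same function from $GS/G\cong NS/N$ to the roots of unity. So we may use the same projective representation for both occurrences of $\psi$, and then for both occurrences of $\chi'$. The three conditions now follow by transitivity.
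\end{proof}

\subsection{Reduction to quasisimple groups}

\begin{lem}\label{lem:up}
Let $K\unlhd G$, and let $B$ cover a $G$-invariant block $c$ of $K$. Put $R=D\cap K$ and $H=N_G(R)$, and let $c'$ be the Brauer correspondent of $c$ in $N_K(R)$. Suppose that there is an $H$-equivariant bijection $\Irr_0(c)\to\Irr_0(c')$ which does not increase degrees and under which corresponding characters are matched in $G$. Then $\Irr_0(B)\succeq\Irr_0(B_H)$.
\end{lem}

\begin{proof}
We have $G=KH$, and $B_H$ is the Harris--Kn\"orr correspondent of $B$. Height zero characters of $B$ and $B_H$ lie over height zero characters of $c$ and $c'$ \cite[Proposition 2.5]{NS}. Let $\vartheta\mapsto\vartheta'$ be the given bijection. The block isomorphism and the Clifford correspondence give a bijection $\chi\mapsto\chi'$ from $\Irr(G\,|\,\vartheta)$ to $\Irr(H\,|\,\vartheta')$. It is compatible with block induction and satisfies $\chi(1)/\vartheta(1)=\chi'(1)/\vartheta'(1)$. Hence it preserves defects of characters, and it maps $\Irr_0(B\,|\,\vartheta)$ onto $\Irr_0(B_H\,|\,\vartheta')$ without increasing degrees. Now let $\vartheta$ run over representatives of the $H$-orbits.
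\end{proof}

\begin{lem}\label{lem:star}
Let $Z\leq Z(G)$ be a $p$-group and let $\lambda\in\Irr(Z)$. Either $\Irr_0(B\,|\,\lambda)$ and $\Irr_0(b\,|\,\lambda)$ are both empty, or they are in degree-preserving bijection with $\Irr_0(B\,|\,1_Z)$ and $\Irr_0(b\,|\,1_Z)$ respectively.
\end{lem}

\begin{proof}
If one of the two sets is non-empty, then $\lambda$ extends to a linear character of $D$ by Lemma \ref{lem:local}. Take a characteristic biset $X$ for the fusion system of $B$ \cite[Proposition 5.5]{BLO}. Transfer along $X$ turns this extension into a fusion-stable linear character of $D$. As $Z$ is central, its restriction to $Z$ is $\lambda^{|X|/|D|}$. Since $p\nmid|X|/|D|$, some power $\eta$ of it extends $\lambda$. The Brou\'e--Puig maps $\chi\mapsto\eta*\chi$ \cite{BP}, for $B$ and for $b$, are the required bijections.
\end{proof}

\begin{prop}\label{prop:red}
Let $p$ be a prime such that all $p$-blocks of quasisimple groups are good. If the simple groups involved in $G$ satisfy the inductive Alperin--McKay condition at $p$, then $\Irr_0(B)\succeq\Irr_0(b)$.
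\end{prop}

\begin{proof}
The hypothesis on $G$ passes to subgroups, quotients and central extensions. We take a counterexample with $|G:O_{p'}(Z(G))|$ minimal.

\smallskip
\textbf{Step 1.} \emph{The block $B$ covers a unique block of each normal subgroup.} Otherwise $B$ is induced from a Fong--Reynolds correspondent $B_1$ in a proper subgroup $T\geq DZ(G)$, with defect group $D$. The distinct $G$-conjugates of the idempotent $B_1$ are orthogonal and have sum $B$. Applying $\Br_D$, we see that $b$ is the sum of the orthogonal $N$-conjugates of the Brauer correspondent $b_1$ of $B_1$. So induction gives bijections $\Irr_0(B_1)\to\Irr_0(B)$ and $\Irr_0(b_1)\to\Irr_0(b)$. They multiply degrees by $|G:T|$ and by $|N:N\cap T|\leq|G:T|$ respectively. By minimality $\Irr_0(B_1)\succeq\Irr_0(b_1)$, a contradiction.

\smallskip
\textbf{Step 2.} \emph{We have $O_p(G)=1$.} Suppose that $V\neq1$ is an abelian normal $p$-subgroup of $G$. Consider the pairs $(\lambda,B_1)$ in which $\lambda\in\Irr(V)$ and $B_1$ is a block of $G_\lambda$ with defect group $D$ and $B_1^G=B$. Two such pairs are $G$-conjugate only if they are $N$-conjugate. By the Clifford correspondence, $\Irr_0(B)$ is the disjoint union of the sets induced from $\Irr_0(B_1\,|\,\lambda)$, taken over the $N$-orbits of pairs. The same holds for $b$, with $B_1$ replaced by its Brauer correspondent $b_1$ in $N_\lambda$. As $|N:N_\lambda|\leq|G:G_\lambda|$, it suffices to prove that $\Irr_0(B_1\,|\,\lambda)\succeq\Irr_0(b_1\,|\,\lambda)$.

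These two sets are partitioned by the blocks of $G_\lambda/\ker\lambda$ and $N_\lambda/\ker\lambda$ that have defect group $D/\ker\lambda$ and are dominated by $B_1$ and $b_1$ respectively. A comparison of central characters shows that these blocks are paired by the Brauer correspondence. For each such pair, apply Lemma \ref{lem:star} to the central subgroup $V/\ker\lambda$. This reduces the claim to a block of $G_\lambda/V$, where it holds by minimality.

\smallskip
\textbf{Step 3.} \emph{We have $D\cap L\neq1$, where $L=F^*(G)$.} Since $G$ is not abelian, $L>Z(G)$. Suppose that $D\cap L=1$, so that $B$ covers an invariant block $c=\{\vartheta\}$ of $L$ of defect zero. The obstruction to extending $\vartheta$ to $G$ has $p'$-order. So there are a central extension $\bar G$ of $G/L$ by a $p'$-group and an isomorphism $\cO Gc\cong S\otimes\cO\bar G\bar c$. Here $S=\cO Lc$ is a matrix algebra of degree $\vartheta(1)$ and $\bar c$ is a central idempotent. The isomorphism respects the action of $G$, and it restricts to the subgroups containing $L$.

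Write $B=1\otimes\bar B$, and let $\bar D$ be the Sylow $p$-subgroup of the preimage of $DL/L$. The algebra $S$ has a $D$-stable basis and $\Br_D(S)\neq0$. Therefore $\Br_D(1\otimes x)=1\otimes\Br_{\bar D}(x)$ for all $\bar D$-fixed $x$. The blocks $B$ and $\bar B$ have the same defect, so $\bar D$ is a defect group of $\bar B$. The same formula shows that $B_J=1\otimes\bar b$, where $J=N_G(DL)$ and $\bar b$ is the Brauer correspondent of $\bar B$. On both sides the degrees are multiplied by $\vartheta(1)$. By minimality, $\Irr_0(B)\succeq\Irr_0(B_J)$.

The block of $DL$ covering $c$ has defect group $D$, and $N_{DL}(D)=DC_L(D)$. By Lemma \ref{lem:local}(b), the bijection given for this block by Theorem \ref{thm:NS} does not increase degrees. Lemma \ref{lem:up}, applied to $DL\unlhd J$, gives $\Irr_0(B_J)\succeq\Irr_0(b)$. This is a contradiction.

\smallskip
\textbf{Step 4.} Let $K=K_1\cdots K_r$ be the product of the components of $G$. By Steps 2 and 3, $Z(K)$ is a $p'$-group and $R=D\cap K\neq1$. Theorem \ref{thm:NS} and Lemma \ref{lem:swap}(b) give, for the block of each $K_i$ covered by $B$, an equivariant bijection between matched characters which does not increase degrees. Choose these bijections compatibly with conjugation by $N_G(R)$, and take their product.

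Block isomorphisms are preserved by direct products, by wreath products, by a change of overgroup inducing the same automorphisms, and by factoring out central $p'$-subgroups of the kernel. See \cite[Theorems 5.1--5.3 and Corollary 4.5]{Sp17} and \cite[Section 6]{NS}. So the product bijection satisfies the hypotheses of Lemma \ref{lem:up}. Hence $\Irr_0(B)\succeq\Irr_0(B_H)$ for $H=N_G(R)$. By Step 2 we have $H<G$, so $\Irr_0(B_H)\succeq\Irr_0(b)$ by minimality. This is the final contradiction.
\end{proof}

\section{A proof of Theorems \ref{thm:main} and \ref{thm:qs}}

By Proposition \ref{prop:red} and Lemma \ref{lem:swap}(a), both theorems follow from the next one.

\begin{thm}\label{thm:good}
There is an absolute constant $p_0$ such that, for $p\geq p_0$, every $p$-block of every quasisimple group is good.
\end{thm}

From now on $p$ is large, meaning larger than a suitable absolute constant. We begin with the alternating groups.

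Let $e=p^k$ with $k\geq1$, let $1\leq a<p$, and let $N_e$ be a Sylow $p$-normaliser in $S_e$. We recall some facts from \cite[Section 3]{Gi}. The set $\Irr_{p'}(N_e)$ has $e$ elements. Exactly $u=(p-1)^k$ of them are linear, and all have degree at most $u$. The largest degree $\Lambda$ in $\Irr_{p'}(N_e\wr S_a)$ is $u^a$ times the largest character degree of $S_a$. In particular $\Lambda\leq e^{3a/2}$.

For an $e$-core $\rho$, let $\mathcal{B}(\rho)$ be the set of partitions with $e$-core $\rho$ and $e$-weight $a$. We write $f^\sigma$ for the number of standard tableaux of a possibly skew shape $\sigma$.

\begin{lem}\label{lem:skew}
There are bijections $\varepsilon_\rho\colon\mathcal{B}(\rho)\to\Irr_{p'}(N_e\wr S_a)$ such that $\varepsilon_\rho(\lambda)(1)\leq f^{\lambda/\rho}$ and $\varepsilon_{\rho'}(\lambda')=\mathrm{sgn}\cdot\varepsilon_\rho(\lambda)$ for all $\rho$ and all $\lambda\in\mathcal{B}(\rho)$.
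\end{lem}

\begin{proof}
Put $n=ae$. The two sets have the same size, by the McKay equality for $S_n$ and the theory of $e$-quotients. If $\rho=\rho'$, then conjugation and multiplication by $\mathrm{sgn}$ have the same number of fixed points, by the McKay equality for $A_n$ \cite{MO}. It therefore suffices to define $\varepsilon_\rho$ injectively, and compatibly with conjugation, on a suitable set containing all $\lambda$ with $f^{\lambda/\rho}<\Lambda$.

If $a=1$, the shapes $\lambda/\rho$ are ribbons, one for each leg length $i$ \cite{Be}, and $f^{\lambda/\rho}\geq\binom{e-1}{i}$. This is at least $\Lambda$ except for the row and the column. We send those two to linear characters.

Let $a\geq2$ and $J=2a$. Suppose that no row or column of $\lambda/\rho$ is longer than $n-J$. The constituents of the skew character are labelled by the rectification shapes of the standard tableaux of shape $\lambda/\rho$. One of these shapes has first row at most $n-J$, and one has first column at most $n-J$. Any two standard tableaux are joined by a sequence of swaps of consecutive entries. By Schensted's theorem, each swap changes the first row and the first column of the shape by at most one. Along such a sequence, take the first shape $\nu$ whose first column is at most $n-J$. Either $\nu$ is the initial shape, or its first column equals $n-J$ and $\nu_1\leq J+1$. In both cases $\nu_1,\nu_1'\leq n-J$. By \cite[Theorem F]{Ra} and Lemma \ref{lem:app1}(c),
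$$f^{\lambda/\rho}\geq f^\nu\geq\min\{f^{(n-J,J)},f^{(\lceil n/2\rceil,\lfloor n/2\rfloor)}\}\geq\Lambda.$$

Let $\mathcal{S}$ be the set of the remaining $\lambda$, and suppose that $\lambda/\rho$ has a row of length $n-j$ with $j<J$. Consecutive parts of $\rho$ differ by less than $e$, and $n\geq2J+e-1$, so this is the first row. Delete the first row of $\lambda$ to get $\bar\lambda$. The $e$-core of $\bar\lambda$ is obtained from the abacus of $\rho$ by deleting the last bead of one runner. If this bead is at distance $\delta$ from the largest bead, then $j=\delta+ev$, where $v$ is the $e$-weight of $\bar\lambda$. The residue of $j$ modulo $e$ determines the runner. So there is at most one $\lambda$ for each $j<e$, and there are at most $e$ for each $j$ with $e\leq j<J$. Counting columns as well, we get $|\mathcal{S}|\leq8$ if $a=2$, and $|\mathcal{S}|\leq2e(p-1)$ in general. No member of $\mathcal{S}$ is self-conjugate.

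The group $N_e\wr S_a$ has $2u$ linear characters, and these suffice if $a=2$. If $a\geq3$, it has a further $2u(e-1)$ irreducible characters of $p'$-degree at most $a(e-1)\leq n-1$. They are induced from the product of a linear character of $N_e\wr S_{a-1}$ with a different $p'$-degree character of the last factor $N_e$. Multiplication by $\mathrm{sgn}$ permutes these $2ue\geq|\mathcal{S}|$ characters without fixed points. Finally $f^{\lambda/\rho}\geq n-1$ unless $\lambda/\rho$ is a single row or a single column, and those two shapes can be sent to linear characters.
\end{proof}

\begin{prop}\label{prop:alt}
All blocks of $A_n$ and $2.A_n$ are good.
\end{prop}

\begin{proof}
Consider a block of $S_n$ with core $\kappa$ and weight $w\geq1$, and write $pw=\sum_{k\geq1}a_kp^k$ in base $p$. The height zero characters of its Brauer correspondent are the products of $\chi^\kappa$ with one $p'$-degree character of each $N_{p^k}\wr S_{a_k}$. Let $ae$ be the leading term of the expansion. A partition $\lambda$ in the block has height zero exactly when it has $e$-weight $a$ and its $e$-core $\rho$ has height zero in the block with core $\kappa$ and weight $w-ae/p$ \cite[Section 11]{Ol}.

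Define $\varepsilon(\lambda)=\varepsilon_\rho(\lambda)\times\varepsilon(\rho)$ recursively, with $\varepsilon(\kappa)=\chi^\kappa$. Since $f^\lambda\geq f^\rho f^{\lambda/\rho}$, this bijection does not increase degrees. It also commutes with multiplication by $\mathrm{sgn}$. Restriction therefore gives $S_n$-equivariant bijections for the blocks of $A_n$, and these do not increase degrees. Corresponding characters are matched, because block induction is respected for both $A_n$ and $S_n$.

Now let $B$ be a faithful block of $2.A_n$ with $D\neq1$. Then $D$ is a Sylow $p$-subgroup of some $2.A_{pw}$ \cite[Section 13]{Ol}, and $C=Z(D)\times2.A_{n-pw}$. The subgroups $2.A_{n-pw}$ and $2.A_{pw}$ commute. Faithful irreducible characters of the latter have degree at least $2^{pw/2-2}$ \cite{Wa}. By Lemmas \ref{lem:local} and \ref{lem:app1}(a),
$$\chi(1)\geq2^{pw/2-2}\,\theta(1)\geq p^{2w}\,\theta(1)\geq\psi(1)$$
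for all $\chi\in\Irr_0(B)$ and $\psi\in\Irr_0(b)$. So $B$ has no small character.
\end{proof}

\begin{lem}\label{lem:gluck}
Let $G$ be a quasisimple group of Lie type over $\mathbb{F}_q$, with $p\nmid q$. Suppose that $D$ is abelian and non-central, and that $|N:C|\leq t$. If $p\geq2t$ and $\sqrt q\geq2\gamma t$, then no non-trivial character of $B$ is small.
\end{lem}

\begin{proof}
Choose $z\in D\smallsetminus Z(G)$ with $z^p\in Z(G)$, and let $\chi\in\Irr_0(B)$ be non-trivial. By Lemma \ref{lem:local}, $\chi_C$ has a constituent of degree $\theta(1)$. The element $z$ acts on it as a scalar, so $z$ has an eigenvalue of multiplicity at least $\theta(1)$. By (L1),
$$\theta(1)\leq\frac1p\sum_{i=0}^{p-1}|\chi(z^i)|\leq\Big(\frac1p+\frac{\gamma}{\sqrt q}\Big)\chi(1)\leq\frac{\chi(1)}{t}.$$
Now apply Lemma \ref{lem:local}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
We may assume that $D$ is non-central. As $p$ is large, this excludes the sporadic groups, the Tits group and the groups of Lie type with exceptional multiplier. By (B1)--(B3), goodness passes to quotients by central $p'$-subgroups in the kernel of the block. It also lifts from the quotient by the whole central $p'$-part of that kernel. Alternating groups are covered by Proposition \ref{prop:alt}.

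Suppose that $G$ is of Lie type in characteristic $p$. We may assume that $Z(G)$ is cyclic. Then $D$ is a Sylow subgroup, and the blocks of positive defect are determined by their central characters. By \cite[Section 4]{HMN}, there is an $\Aut(G)_D$-equivariant bijection $\Irr_{p'}(G)\to\Irr_{p'}(N)$ which satisfies (B1) and (B2) and does not increase degrees. Every automorphism of $G$ centralising $D$ is inner \cite[Corollary 3.1.4]{GLS}. So (B3) holds by Lemma \ref{lem:class}.

Suppose that $G$ is of exceptional type in another characteristic, where we include the Suzuki, Ree and triality groups. As $p$ is large and divides $|G|$, the field is large. The prime $p$ does not divide the order of the Weyl group $W$. So a Sylow $p$-subgroup is abelian and its automiser has order at most $|W|$ \cite[Chapter 25]{MT}. By Burnside's fusion theorem $|N:C|\leq|W|$, and Lemma \ref{lem:gluck} applies.

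The classical groups in non-defining characteristic are treated in Proposition \ref{prop:classical} below.
\end{proof}

\section{The classical case}

Let $G$ be one of $\SL^\epsilon(V)$, $\Sp(V)$ and $\Spin(V)$ over $\mathbb{F}_q$, where $p\nmid q$. Here $\SL^+=\SL$ and $\SL^-=\SU$, and we refer to these two families as type $A$. Let $B$ have non-central defect group $D$. Let $d$ be the order modulo $p$ of $\epsilon q$ in type $A$, and of $q^2$ in the other types. Put $Q=q^d$, so that $p\leq Q+1$. We call the case of type $A$ with $d=1$ the \emph{scalar case}. It is the only case in which $p$ can divide $|Z(G)|$.

Outside the scalar case, write $V=V_0\oplus V_1$ with $V_0=C_V(D)$ and $V_1=[V,D]$. Let $H\geq N$ be the stabiliser of this decomposition in $G$. Let $G_1\unlhd H$ be the simply connected classical group on $V_1$, so that $D\leq G_1$. Let $B_1$ be a block of $G_1$ covered by $B_H$, and let $b_1$ be its Brauer correspondent in $N_1=N_{G_1}(D)$. In the scalar case put $V_1=V$, $G_1=G$ and $B_1=B$. Let $n$ be $\dim V_1$ in type $A$, and $\frac12\dim V_1$ otherwise.

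\subsection{Defect groups}
Write $G_1=\bG^F$, and let $B_1$ lie in the union of Lusztig series $\mathcal{E}_p(G_1,s)$, where $s$ is a semisimple $p'$-element of the dual group \cite{BM}. Let $\Psi$ be the root system of $C^\circ_{\bG^*}(s)$. We use the description of defect groups due to Fong and Srinivasan \cite{FS82,FS89} and, in general, to Cabanes and Enguehard \cite[Lemma 4.16]{CE}. Outside the scalar case, it provides an $F$-stable Levi subgroup $\bM$ of $\bG$ with $s\in\bM^*$ such that $M=\bM^F$ has the following properties.
\begin{itemize}
\item[(S1)] Up to isogeny, and up to the determinant condition in type $A$, the group $M$ is a product of $w$ \emph{factors} $\GL^\pm_{a_i}(q^{d_i})$. Each $d_i/d$ is a power of $p$, the centre of each factor has order divisible by $p$, and $\sum a_id_i=n$.
\item[(S2)] The group $C^\circ_{\bM^*}(s)$ is a maximal torus $\mathbf{T}^*$, which is a Coxeter torus in each factor.
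\item[(S3)] The group $A=Z(\bM)^F_p$ is normal in $D$ and $C_D(A)=A$. The quotient $D/A$ is identified with a Sylow $p$-subgroup of $W(\Psi)^F$.
\item[(S4)] The group $A$ is characteristic in $D$, and $C_{G_1}(A)=M$. The block $f$ of $M$ for which $(A,f)$ lies under a maximal $B_1$-Brauer pair has defect group $A$ and lies in $\mathcal{E}_p(M,s)$.
\end{itemize}

In the scalar case, we intersect with $G$ the corresponding subgroups of $\GL^\epsilon(V)$ given by \cite{FS82}. Then (S1)--(S3) hold, and $p\nmid a_i$ for all $i$. If $w\geq2$, then $A$ projects onto the $p$-part of the centre of each factor. It separates the factors unless $w=2$ and $d_1=d_2=1$. If $D>A$, then no element of $D\smallsetminus A$ acts quadratically on $A$, so $A$ is the unique maximal abelian normal subgroup of $D$. Thus (S4) holds too, except when $w=1$, or $w=2$ and $d_1=d_2=1$.

The roots of $\bG^*$ are expressed as usual in $n$ coordinates $x_1,\dots,x_n$. Over the algebraic closure, the $i$th factor of $\bM$ consists of $d_i$ general linear groups. This partitions the coordinates into $c=\sum d_i$ \emph{cells}, of which $d_i$ have size $a_i$. By (S2), $F$ permutes the coordinates of each factor transitively.

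Call two coordinates $x,y$ \emph{linked} if $x-y\in\Psi$ in type $A$, and if both $x\pm y\in\Psi$ in the other types. We regard each coordinate as linked to itself. This is an $F$-stable equivalence relation. By (S2), distinct coordinates in one cell are never linked. Choose a largest set $\mathcal{I}$ of mutually linked cells of size one, and put $j=c-|\mathcal{I}|$. If $j<c/2$, then $\mathcal{I}$ is $F$-stable, so it consists of all the cells of certain factors.

We fix $c_0$ large enough for (L2) and Lemma \ref{lem:app2}, and then take $p$ large compared with $c_0$. Let $\mu$ be the largest degree in $\Irr_0(b_1)$.

\begin{prop}\label{prop:gap}
Assume {\rm(S4)} and $c\geq c_0$.
\begin{itemize}
\item[(a)] In the scalar case, every non-trivial character of $B_1$ has degree at least $\mu$.
\item[(b)] Outside the scalar case, let $\sigma_1\in\Irr(B_1)$ satisfy $\sigma_1(1)<4n^2\mu$. Then $j=0$ and $4n^2\mu\leq q^{2n-6}$. Moreover, either $\sigma_1$ is trivial, or $\sigma_1$ is a Weil character, $w\geq2$ and $p>\sqrt Q+1$.
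\end{itemize}
\end{prop}

\begin{proof}
We first bound $\mu$. The group $N_1M/M$ permutes the $w$ factors. The kernel of this action has order at most $\prod2d_i\leq(4d)^{c/d}$. If $j\geq c/2$, the image has order at most $w!\leq c^{2j}$.

If $j<c/2$, let $Y$ be the group of those permutations of the factors in $\mathcal{I}$ which preserve the $d_i$. It is a normal subgroup of the image of $W(\Psi)^F$ in $S_w$. So, by (S3), the image of $D$ meets $Y$ in a Sylow $p$-subgroup of $Y$. In the image of $N_1$, the subgroup fixing every factor outside $\mathcal{I}$ has index at most $c^j$. It lies in $Y$ and normalises this Sylow subgroup, so its order is at most $(4p)^w$ by Lemma \ref{lem:app1}(a). In either case, Lemma \ref{lem:local}(c) gives
\begin{equation}\label{eq:mu}
\mu\leq\theta_A(1)\,c^{2j}(16dp)^{c/d}.
\end{equation}

Next we bound the degree of $\sigma_1\in\Irr(B_1)$ from below. The Jordan decomposition of characters gives
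$$\sigma_1(1)\geq\frac{|\bG^{*F}:C^\circ_{\bG^*}(s)^F|_{q'}}{4n}\qquad\text{and}\qquad\theta_A(1)\leq|\bM^{*F}:\mathbf{T}^{*F}|_{q'}.$$
Here $q'$ denotes the part prime to $q$, and $4n$ bounds the order of the component group of the centraliser. There are $w$ orbits of $F$ on the coordinates. So the order of each of the four groups above is a product of $O(w)$ orders of classical groups and cyclic tori, possibly divided by $q-\epsilon$. Each of these has $q'$-part within a bounded factor of its leading term. Hence, for an absolute constant $C_1\geq1$,
\begin{equation}\label{eq:low}
\sigma_1(1)\geq\frac{\theta_A(1)\,q^X}{4n\,C_1^{\,w}},
\end{equation}
where $X$ is the number of positive roots lying neither in $\Psi$ nor in the root system of $\bM^*$.

Two cells contribute at least one root to $X$ unless they both have size one and are linked. By the choice of $\mathcal{I}$, it follows that $X\geq cj/3$. Similarly, all but at most one coordinate of a given cell are unlinked to a fixed coordinate in another cell. So $X\geq(n-c)/2$.

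Every cell outside $\mathcal{I}$ contains a coordinate that is not linked to $\mathcal{I}$. Suppose that $c-j\geq2$. Then this coordinate and each cell in $\mathcal{I}$ contribute one root in type $A$, and two roots in the other types. So $X\geq j(c-j)$ in type $A$, and $X\geq2j(c-j)$ otherwise. Together with $X\geq cj/3$, this shows that
$$X\geq2c-4\quad\text{unless $j=0$, or $j=1$ and $G$ has type $A$.}$$

If $j=1$, the cell outside $\mathcal{I}$ is $F$-stable. In type $A$ this forces $d=1$. If that cell has size at least two, then none of its coordinates is linked to $\mathcal{I}$, since $F$ permutes them transitively. So again $X\geq2c-4$. Whenever $X\geq2c-4$, the inequalities \eqref{eq:mu} and \eqref{eq:low} and Lemma \ref{lem:app2} give $\sigma_1(1)\geq4n^2\mu$.

It remains to consider the situation in which all cells have size one. Then $\theta_A(1)=1$ and $n=c$, and either $j=0$, or $j=1$ and we are in the scalar case.

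In the scalar case, $M$ is now the diagonal torus, and $D/A$ is a Sylow $p$-subgroup of $S_n$ or of $S_{n-1}$. By Lemmas \ref{lem:local}(c) and \ref{lem:app1}(b), and since $q\geq p-1$,
$$\mu\leq\Big(\frac{p+2}{2}\Big)^{n-1}\leq\frac{q^{n-1}}{2}.$$
So (a) follows from (L2).

Otherwise $j=0$, and $\mu\leq q^{1.1n}$ by \eqref{eq:mu} and Lemma \ref{lem:app2}. If $p\leq\sqrt Q+1$, the same references give $\mu\leq q^{0.6n}$. If $w=1$, then $\mu\leq2n$. Now (b) follows from (L2) and Lemma \ref{lem:app2}(c).
\end{proof}

\subsection{Partners for the small characters}
Outside the scalar case, and for $c\geq c_0$, choose $\Gamma\unrhd G$ as follows. Take a regular embedding of $G$, and let $\tilde G$ be the preimage of the Hall $p'$-subgroup of its quotient by $G$. In type $A$ we take $\tilde G=\GL^\epsilon(V)$. Let $\Gamma$ be the extension of $\tilde G$ by the field and graph automorphisms. Then $\Gamma$ induces $\Aut(G)$ and satisfies the hypotheses of Lemma \ref{lem:green}. The subgroup $H$ is stable under $N_\Gamma(D)$.

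\begin{lem}\label{lem:cent}
Suppose that $G$ has type $A$ or is symplectic, that $D$ is a Sylow subgroup of $G_1$, and that $p>\sqrt Q+1$. Then $C_\Gamma(D)\leq\tilde G$.
\end{lem}

\begin{proof}
Write $q=r^m$ with $r$ prime. Take $z\in D$ of order $p$ supported on a single factor of $M$. An element of $\Gamma$ raises the eigenvalues of $z$ to a power $\pm r^i$. If it centralises $z$, then $\pm r^i$ is congruent modulo $p$ to a power of $\epsilon q$, or to a power of $q$ up to sign in the symplectic case.

If $m\nmid i$, it follows that $r^{2g}\equiv1\pmod p$ for a proper divisor $g$ of $md$. Then $p\leq r^g+1\leq\sqrt Q+1$. If $m\mid i$ and the element is not in $\tilde G$, then $G$ has type $A$ and $-1$ is a power of $\epsilon q$ modulo $p$. So $d$ is even and $p\leq q^{d/2}+1$. Both conclusions contradict the hypothesis.
\end{proof}

\begin{prop}\label{prop:classical}
The block $B$ is good. So is every block dominated by $B$ in a central quotient of $G$.
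\end{prop}

\begin{proof}
Suppose first that $c<c_0$. Then $d<c_0$, so $q$ is large. The group $D=A$ is abelian and has at most $2c_0+1$ distinct weights on $V$. The group $N/C$ permutes these weights faithfully. By Lemma \ref{lem:gluck}, no non-trivial character is small.

Next suppose that we are in the scalar case and $c\geq c_0$. If $w=1$, then $D$ is cyclic and $N/C$ is a $p$-group, so Lemma \ref{lem:local}(b) applies. If $w\geq2$, then (S4) holds and Proposition \ref{prop:gap}(a) applies. Again no non-trivial character is small.

A small character of a central quotient is small for $G$. So the second assertion follows in these cases. In the remaining cases $Z(G)$ is a $p'$-group, and it suffices to prove the first assertion.

Assume from now on that $c\geq c_0$ and that we are not in the scalar case. We claim that if $\sigma\in\Irr(B_H)$ lies over $\sigma_1\in\Irr(G_1)$ and $\sigma_1(1)\geq4n^2\mu$, then $\sigma(1)\geq\psi(1)$ for all $\psi\in\Irr_0(b)$.

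In type $A$, the block $B_H$ is covered by a block of $\GL^\epsilon(V_0)\times\GL^\epsilon(V_1)$ whose first component is a character $\theta_0$ of defect zero. An irreducible character of this product has at most $n$ constituents on $H$, because a linear character of the quotient that fixes it has order dividing $n$. Also $N_1Z(\GL^\epsilon(V_1))$ has index at most $n$ in the normaliser of $D$ in $\GL^\epsilon(V_1)$. Thus
\begin{equation}\label{eq:transfer}
\sigma(1)\geq\theta_0(1)\sigma_1(1)/n\qquad\text{and}\qquad\psi(1)\leq n\,\theta_0(1)\mu.
\end{equation}
In the other types, let $G_0$ be the classical group on $V_0$. The central product $G_0G_1$ is normal of index at most $4$ in $H$, and $B_H$ covers a character $\theta_0$ of $G_0$ of defect zero. So $\sigma(1)\geq\theta_0(1)\sigma_1(1)$ and $\psi(1)\leq4\theta_0(1)\mu$. The claim follows.

Let $\chi\in\Irr_0(B)$ be small, let $U$ be any lattice affording $\chi$, and let $U_0=B_HU$. By the claim, Proposition \ref{prop:gap}(b) applies to every constituent of $U_0$ on $G_1$. So $j=0$, and all these constituents are trivial or Weil characters.

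Since $j=0$, there are two possibilities. The first is that $s=1$, and then $B_1$ is the principal block, because $D$ has no non-zero fixed vector on $V_1$. The second is that $G_1$ is symplectic, $q$ is odd and $\Psi$ has type $D_n$. In both situations $D$ is a Sylow subgroup of $G_1$, and $M$ is a torus with all $d_i=d$. In type $A$, the only Weil character that can lie in the principal block is the unipotent one, which we call $\tau$. We define the partner $\Phi(\chi)$ in four cases.

\smallskip
\textbf{Case 1.} \emph{The group $G_1$ acts trivially on $U_0$.} Then $U_0$ is a lattice for $H/G_1$ lying in blocks of defect zero. So it is a direct sum of lattices which are irreducible modulo $p$ and which have vertex $D$ as $\cO H$-lattices. By the Green correspondence there is just one summand. Let $\sigma_0$ be its character. Since $H=G_1N$, the restriction $(\sigma_0)_N$ is irreducible modulo $p$. It is the character of $f_N(U)$ for every choice of $U$. We put $\Phi(\chi)=(\sigma_0)_N$ and apply Lemma \ref{lem:green} with $N$ in place of $H$.

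In the remaining cases a Weil character occurs in $U_0$. Hence $w\geq2$ and $p>\sqrt Q+1$, and Lemma \ref{lem:cent} applies.

\smallskip
\textbf{Case 2.} \emph{We have $G=\SL(V)$ and $V_0\neq0$.} After twisting by a linear character, $B_H$ is covered by the product of $\theta_0$ and the principal block of $\GL(V_1)$. This product block is not fixed by any non-trivial linear character that is trivial on $H$. So restriction identifies it with $B_H$. Thus $f_H(U)$ is the restriction of $\theta_0\otimes Z$, where $Z$ is an indecomposable $\GL(V_1)$-lattice with vertex $D$ and with constituents among $1$ and $\tau$. We show that $Z$ is trivial.

Choose a line $L\leq V_0$ with a complement in $V_0$, and let $G_2=\SL(V_1\oplus L)$. Since $d\geq2$ and $d\mid n$, we have $p\nmid q^{n+1}-1$. So $D$ is a Sylow subgroup of $G_2$, and its normaliser lies in $H\cap G_2\cong\GL(V_1)$. As $\GL(L)$ is a $p'$-group, the restriction of $f_H(U)$ to $H\cap G_2$ is a direct sum of $\theta_0(1)$ twists of $Z$ by linear characters. By the Green correspondence for $G_2$, the restriction of $U$ to $G_2$ has at least $\theta_0(1)$ indecomposable summands with vertex $D$ and with the same source as $Z$.

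Suppose that this source is non-trivial. By (L3), each of these summands then has a constituent that is neither trivial nor a Weil character. By (L2) and Proposition \ref{prop:gap}(b),
$$\chi(1)\geq\theta_0(1)q^{2n-6}\geq4n^2\theta_0(1)\mu.$$
In view of \eqref{eq:transfer}, this contradicts the smallness of $\chi$.

So $Z$ has trivial source, and its character is positive on $D$. There is an element $z\in D$ with no eigenvalue in $\mathbb{F}_q$ on $V_1$, and $\tau(z)=-1$. Hence the trivial character occurs in $Z$. It follows that $Z$ is the Scott module with vertex $D$, which is the trivial module. Therefore $f_H(U)$ affords $\sigma_0=(\theta_0\otimes1)_H$ for every choice of $U$. We put $\Phi(\chi)=(\sigma_0)_N$, as in Case 1.

\smallskip
\textbf{Case 3.} \emph{We have $G=\SU(V)$, or $G=\SL(V)$ and $V_0=0$.} Let $\sigma_0=(\theta_0\otimes1)_H$ as before, and regard $\tau$ as a character of $H$ through its action on $V_1$. If $V_0=0$, then $\chi=\sigma_0\tau$.

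Otherwise $G$ is unitary, and the possible constituents of $U_0$ are $\sigma_0$ and $\sigma_0\tau$. They have height zero, and by (L3) they reduce to distinct irreducible Brauer characters. So $U_0$ is a direct sum of irreducible lattices with vertex $D$, and therefore it affords $\sigma_0\tau$. By Lemma \ref{lem:green}, the map $\chi\mapsto\sigma_0\tau$ is injective and equivariant, and the two characters are matched.

Let $\nu$ be the sign of the permutation action of $N_\Gamma(D)$ on the $w$ factors of $M$. It is trivial on $C_\Gamma(D)$. It is non-trivial on $N_1$, because $w\geq2$. We put $\Phi(\chi)=(\sigma_0)_N\,\nu_N$. This character lies in $\Irr_0(b)$, has degree at most $\chi(1)$, and has the same stabiliser $S$ as $\chi$.

The unipotent character $\tau$ extends to the automorphism group of the simple group $G_1/Z(G_1)$ \cite[Theorems 2.4 and 2.5]{Ma}. So it extends to a character $\hat\tau$ of $HS$. We may choose $\hat\tau$ to agree with the unipotent character of $\GL^\epsilon(V_1)$ on $HS\cap\tilde G$, and we use the same symbol for a representation affording it. The matching of $\chi$ and $\sigma_0\tau$ is then given by a pair $(\cP,\cP_0\otimes\hat\tau)$, where $\cP_0$ is associated with $\sigma_0$. The pair $(\cP,(\cP_0)_{NS}\otimes\nu)$ satisfies (B1) and (B2).

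To check (B3), let $y\in HS$. Then
$$(\cP_0\otimes\hat\tau)((y^H)^+)=\cP_0((y^H)^+)\cdot\hat\tau(y)/\tau(1)$$
as scalars. By Lemma \ref{lem:class}, only the classes with $y\in C_\Gamma(D)$ contribute modulo $\fm$. Such an element $y$ lies in $\tilde G$ by Lemma \ref{lem:cent}. Its component on $V_1$ centralises a Sylow $p$-subgroup of $\GL^\epsilon(V_1)$, and $\tau$ lies in the principal block. So $\hat\tau(y)\equiv\tau(1)\not\equiv0$. Applying Lemma \ref{lem:class} to the subgroup $N$, we find that both scalars in (B3) are congruent to $\cP_0((x^G\cap C_\Gamma(D))^+)$. Hence $\chi$ and $\Phi(\chi)$ are matched.

\smallskip
\textbf{Case 4.} \emph{We have $G=\Sp(V)$ with $q$ odd.} Here $H=G_0\times G_1$. The Weil characters in $B_1$ form a pair $\xi_1,\xi_2$ of $p'$-degree. They lie in the block determined by the character of the torus $M$ that is quadratic on every factor. They are fixed by the generating field automorphism $F_0$, and they are swapped by a non-inner diagonal automorphism $\delta$. As in Case 3, the lattice $U_0$ affords a single character $\theta_0\otimes\xi_i$. The map $\chi\mapsto\theta_0\otimes\xi_i$ is injective and equivariant.

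Write $M=T^{\times w}$, where $T$ is a cyclic torus of $\Sp_{2d}(q)$, and let $N_0$ be the normaliser of $T$ in $\Sp_{2d}(q)$. Then $N_1\leq N_0\wr S_w$. We may choose $F_0$ and $\delta$ to act diagonally on the $w$ factors and to normalise $T$ and $D$, with $\delta$ centralising $T$.

The two Weil characters of $p'$-degree of $\Sp_{2d}(q)$ lie in a block with cyclic defect groups. By \cite{KS}, they correspond equivariantly to two characters $\nu_1,\nu_2$ in its Brauer correspondent in $N_0$. Every non-linear character of that local block is induced from $T$, and so is fixed by $\delta$. Hence $\nu_1$ and $\nu_2$ are linear. They extend the quadratic character of $T$, they are fixed by $F_0$, and they are swapped by $\delta$.

Let $\psi_i$ be the restriction to $N_1$ of the linear character of $N_0\wr S_w$ which is $\nu_i$ on each factor and is trivial on $S_w$. The group $N_1$ contains a diagonal copy of $N_0$ acting on one $D$-orbit of factors. This orbit has $p$-power length and $p\nmid|N_0:T|$, so $\psi_1\neq\psi_2$. Thus $\xi_i\mapsto\psi_i$ is an equivariant injection into $\Irr_0(b_1)$. We put $\Phi(\chi)=\theta_0\otimes\psi_i$, which has degree at most $\chi(1)$.

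The common stabiliser of $\chi$ and $\Phi(\chi)$ induces only inner and field automorphisms. So we may test matching in the semidirect product of $G$ with a subgroup of $\langle F_0\rangle$. The quotient by $G$ is cyclic, so both characters extend. This gives (B1), and (B2) holds because the centraliser of $G$ is $Z(G)$. Condition (B3) follows from Lemmas \ref{lem:cent} and \ref{lem:class}.

\smallskip
In each case $\Phi$ is injective and equivariant. The partners from Cases 1 and 2 are trivial on $N_1$, and they are given by the Green correspondence, so they are pairwise distinct. The partners from Cases 3 and 4 are non-trivial on $N_1$. Hence $\Phi$ is injective on the set of all small characters, and $B$ is good.
\end{proof}

\section{Appendix}

Here are the elementary estimates used above. As before, $p$ is large.

\begin{lem}\label{lem:app1}
\begin{itemize}
\item[(a)] Let $P$ be a Sylow $p$-subgroup of $S_m$. Then $|N_{S_m}(P)|\leq(4p)^m$. If $m=pw$, then $|N_{S_m}(P):P|\leq p^{2w}$.
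\item[(b)] Let $n\geq2$, and let $P$ be a Sylow $p$-subgroup of $S_n$ or of $S_{n-1}$. Then $|N_{S_n}(P):P|\leq((p+2)/2)^{n-1}$.
\item[(c)] Let $e\geq p$, $a\geq1$ and $n=ae$. Then $f^{(n-2a,2a)}$ and $f^{(\lceil n/2\rceil,\lfloor n/2\rfloor)}$ are both at least $e^{3a/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $m=\sum a_ip^i$ in base $p$. Then $|P|\leq p^{m/(p-1)}\leq2^m$ and
$$|N_{S_m}(P):P|=\prod_i(p-1)^{ia_i}a_i!\leq a_0!\prod_{i\geq1}p^{(i+1)a_i}.$$
For $i\geq1$, the number $p^{i+1}$ is at most $2^{p^i}$ and at most $p^{2p^{i-1}}$. This gives (a).

In (b), the group $P$ has $t\leq p$ fixed points, and the index is at most $t!\,2^{n-t}$. If $t=0$, the bound is clear. If $t\geq1$, it follows from $t!\leq((t+2)/2)^{t-1}$.

For (c), we have
$$f^{(n-2a,2a)}=\binom{n}{2a}\frac{n-4a+1}{n-2a+1}\geq\frac12\binom e2^a.$$
The other degree is a Catalan number, and it is at least $2^{n/2-1}$.
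\end{proof}

\begin{lem}\label{lem:app2}
Let $C_1\geq1$ be a constant. Suppose that $c$ and $p$ are sufficiently large, that $q\geq2$ and $d\geq1$, and that $Q=q^d\geq p-1$.
\begin{itemize}
\item[(a)] We have $(16C_1dp)^{c/d}\leq q^{1.1c}$. If $p\leq\sqrt Q+1$, then $(16dp)^{c/d}\leq q^{0.6c}$.
\item[(b)] If $X\geq\max\{2c-4,\,cj/3\}$ and $n\leq2X+c$, then $16n^3c^{2j}q^{1.1c}\leq q^X$.
\item[(c)] We have $4c^2q^{1.1c}\leq q^{2c-6}$ and $4c^2\max\{q^{0.6c},2c\}\leq q^{c-1}/2$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $d\leq\log_2Q$, $p\leq Q+1$ and $Q$ is large. For (b), when $c$ is large we have $q^{1.1c}\leq q^{0.6X}$ and $c^{2j}\leq2^{cj/30}\leq q^{0.1X}$. Also $n\leq3X$, so $16n^3\leq q^{0.1X}$. Part (c) is clear for large $c$.
\end{proof}

\end{document}
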